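\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator*{\res}{Res}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\gE}{\gamma_{\mathrm{Euler}}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alemma}{Lemma}[section]
\newtheorem{aproposition}[alemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A short proof of the asymptotics of the discrete Green's function
on planar parallelogram-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

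\begin{abstract}
\noindent
Bobenko and G\"unther determined the asymptotics of a discrete Green's function on
planar parallelogram-graphs whose interior angles and ratios of side lengths are bounded.
We give a short and self-contained proof of their theorem, with the same hypotheses and the
same error term. The Green's function is expressed exactly by two values of one integral
over the unit interval, and a single inequality evaluates this integral. The geometric
facts that are needed both come from stretching strips of the graph.

\noindent
The same inequality yields the asymptotics of the discrete Cauchy's kernels, in one case
with a smaller error term.
\end{abstract}

\section{Introduction}\label{sec:intro}

We first recall where the problem comes from and then describe how the proof is arranged.
A detailed account of linear discrete complex analysis is given by Bobenko and G\"unther
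in \cite{BG}.

Potential theory on rhombic lattices goes back to Duffin \cite{Du} and was taken up again
by Mercat \cite{Me}. Kenyon \cite{Ke} wrote the Green's function of such a lattice as a
contour integral of discrete exponentials and found its asymptotics. Bobenko, Mercat, and
Suris \cite{BMS} recognized this function as the real part of a discrete logarithm.
B\"ucking \cite{Bu} improved the error term, Chelkak and Smirnov \cite{CS} based their
convergence theorems on the resulting estimate, and David and Scott \cite{DS} continued the
expansion to all orders.

Bobenko and G\"unther passed from rhombi to parallelograms in \cite[Theorem~3.2.2]{BG}.
This is the theorem we reprove. Their argument has three parts. First, the graph is covered
by sectors bounded by extremal paths, which locates the poles of the discrete exponential.
Second, a face is enclosed by a cycle of strips, which bounds the edge lengths. Third,
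following Kenyon and B\"ucking, the contour is deformed into two circles and a segment, the
segment is cut into three ranges that depend on the vertex, and the five contributions are
estimated separately. For the full calculation they refer to the thesis \cite{Gu}.

The two geometric parts have relatives in discrete geometry. Paths whose edges lie in a
narrow sector were found in finite plane graphs by Dehkordi, Frati, and Gudmundsson
\cite{DFG} and by Lubiw and O'Rourke \cite{LO}, again by means of extremal paths.
Frettl\"oh and Harriss \cite{FH} showed, also by an enclosing argument, that any two tiles
of a parallelogram tiling with bounded angles are linked by boundedly many strips.

Our proof replaces each of the three parts. In Section~\ref{sec:green}, we fix the notation
and verify the defining property of the Green's function without constructing a branched
covering. Lemma~\ref{lem:exact} then expresses the function by one integral over $[0,1]$,
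evaluated at a list of edges and at the list of their reciprocals. In the rhombic case, an
integral of this kind underlies the expansion in \cite{DS}. Lemma~\ref{lem:product}
estimates the integrand on the whole interval at once, by the factor-by-factor comparison
familiar from proofs of the central limit theorem. No cutoffs have to be chosen, and the
main result, Theorem~\ref{th:main}, follows in a few lines.

Section~\ref{sec:cauchy} is not needed for the main theorem. It shows that our method also
gives the results on discrete Cauchy's kernels in \cite[Section~3.3]{BG}.

The appendix contains the two geometric arguments. Lemma~\ref{lem:sector} locates the poles
by stretching finitely many strips, and Proposition~\ref{prop:length} bounds the edge
lengths by applying that lemma to three strips at a time. We use neither shortest or
extremal paths nor cycles of strips, and we do not need to know that two strips cross at
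most once. The only results quoted without proof are the classical integral formulae
\eqref{eq:keyhole} and~\eqref{eq:euler}.

\section{Discrete Green's function on planar parallelogram-graphs}\label{sec:green}

After collecting the definitions in Section~\ref{sec:basic}, we construct the discrete
Green's function in Section~\ref{sec:log} and determine its asymptotics in
Section~\ref{sec:asymptotics}.

\subsection{Basic definitions and notation}\label{sec:basic}

\subsubsection{Parallelogram-graphs and their strips}

A \textit{parallelogram-graph} $\Lambda$ is a locally finite edge-to-edge tiling of $\mC$
by parallelograms. It is bipartite, and we color its vertices black and white. We write
$V(\Lambda)$ for the set of vertices and $V(\Diamond)$ for the set of faces. Faces are
identified with their centers, and directed edges with complex numbers. Throughout the
paper, we assume that there are $\alpha_0,q_0>0$ with the following property:
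\begin{center}
\textit{In each face, all angles are at least $\alpha_0$ and both ratios of side lengths
are at least $q_0$.}
\end{center}
Sectors have their tip at $0$, and half-planes are bounded by a line through $0$.

Join the midpoints of opposite sides in every face. These segments fit together to
polygonal lines, which we call \textit{strips}. (They are the midlines of the strips of
\cite{BG}.) All edges met by a strip $S$ equal $\pm a_S$ for one vector $a_S$. To
\textit{orient} $S$ means to choose the sign of $a_S$. We then traverse $S$ with $a_S$
pointing to the right. Each segment $d$ of $S$ is a translate of a side of its face, so
\begin{equation}\label{eq:segment}
\alpha_0\leq\arg(d/a_S)\leq\pi-\alpha_0.
\end{equation}
In particular, $S$ does not close up, and by local finiteness both of its ends go to
infinity. Hence $S$ is the graph of a function with Lipschitz constant $\cot\alpha_0$ over
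the whole line $ia_S\mR$. Points on the side to which $a_S$ points are \textit{in front of}
$S$, and points on the other side are \textit{behind} $S$. The Lipschitz bound gives
(compare \cite[Lemma~2.1]{FH})
\begin{equation}\label{eq:lipschitz}
\left|\arg\frac{y-x}{a_S}\right|\leq\pi-\alpha_0
\quad\text{if $x$ is behind $S$ and $y$ is in front of $S$.}
\end{equation}

\begin{definition}
For $v_0,v\in V(\Lambda)$, orient the strips that separate $v_0$ from $v$ so that $v$ is in
front. We denote by $E(v,v_0)=(e_1,\ldots,e_k)$ the list of their vectors $a_S$, with
multiplicities and in any order. Put
\[
J(v,v_0):=\sum_{j=1}^k e_j^{-1},\qquad
\e(\lambda,v;v_0):=\prod_{j=1}^k\frac{\lambda+e_j}{\lambda-e_j},\qquad
\sigma:=(-1)^k.
\]
The function $\e$ is the \textit{discrete exponential}.
\end{definition}

On any path from $v_0$ to $v$, the edges met by a strip $S$ are alternately $a_S$ and
$-a_S$. After cancelling them in pairs, exactly the list $E(v,v_0)$ is left, as in
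\cite[Lemma~3.3]{KS}. So the list is finite, $v-v_0=\sum e_j$, and $\sigma=1$ if and only
if $v$ and $v_0$ have the same color. For the same reason, $J$ and $\e$ may be computed from
the edges of any such path, which is how they are defined in \cite{BG}.

In the appendix we prove two facts:
\begin{itemize}
\item Every list $E(v,v_0)$ lies in a closed sector of opening $\pi-\alpha_0$
(Lemma~\ref{lem:sector}).
\item All edge lengths lie in $[M^{-1},M]$ for some $M\geq 1$
(Proposition~\ref{prop:length}).
\end{itemize}
Thus, for given $v$ and $v_0$, a rotation of $\Lambda$ puts all $e_j$ into the set
\[
D:=\left\{a\in\mC:\ M^{-1}\leq|a|\leq M,\ |\arg a|\leq(\pi-\alpha_0)/2\right\}.
\]
It is a compact subset of the open right half-plane and is invariant under
$a\mapsto a^{-1}$. The constants $c,C>0$ below, as well as those implied by $O$, depend
only on $\alpha_0$ and $M$.

\subsubsection{Discrete derivatives}

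We recall the operators of \cite[Section~2]{BG} in the form in which we use them. Let
$\ar(Q)$ be the area of a face $Q$, and let $\ar(v)$ be a quarter of the total area of the
faces $Q\sim v$ incident to a vertex $v$. If $v,v',v^*,v''$ are the vertices of $Q$ in
counterclockwise order, put $\kappa(v,Q):=v''-v'$.

\begin{definition}
For a function $f$ on the vertices of $Q$, the numbers $\partial_\Lambda f(Q)$ and
$\bar\partial_\Lambda f(Q)$ are determined by requiring
\[
f(y)-f(x)=\partial_\Lambda f(Q)\,(y-x)+\bar\partial_\Lambda f(Q)\,\overline{(y-x)}
\]
for both diagonals $xy$ of $Q$. For $h:V(\Diamond)\to\mC$, let
\begin{equation}\label{eq:dbar_diamond}
4i\ar(v)\,\bar\partial_\Diamond h(v):=\sum_{Q\sim v}\kappa(v,Q)h(Q).
\end{equation}
A function is \textit{discrete holomorphic} where its $\bar\partial$-derivative vanishes.
The \textit{discrete Laplacian} is $\triangle:=4\bar\partial_\Diamond\partial_\Lambda$.
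A \textit{discrete Green's function} for $v_0$ is a real function $G$ on $V(\Lambda)$ with
$G(v_0)=0$ and $\triangle G(v)=\delta_{vv_0}/(2\ar(v_0))$ for all $v$.
\end{definition}

So $f$ is discrete holomorphic at $Q$ exactly when its difference quotients along the two
diagonals agree, and then $\partial_\Lambda f(Q)$ is their common value.

\subsection{Construction of the discrete Green's function}\label{sec:log}

Fix $v_0$. A branch of $\log$ is \textit{admissible} for $v$ if it is defined on an open
half-plane that contains $E(v,v_0)$. Such branches exist by Lemma~\ref{lem:sector}. The
following formula is that of \cite{Ke,BMS,BG}.

\begin{definition}
Using an admissible branch, and summing over the poles of $\e(\cdot,v;v_0)$, let
\[
L(v):=\sum\res\frac{\log\lambda}{2\lambda}\,\e(\lambda,v;v_0),\qquad
G(v;v_0):=\frac{1}{2\pi}\re L(v).
\]
\end{definition}

For $v=v_0$ the sum is empty. For $v\neq v_0$, a half-plane containing $E(v,v_0)$ also
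contains $v-v_0$. Therefore the branch used in \cite[Proposition~3.2.1]{BG}, whose cut is
the ray opposite to $v-v_0$, is admissible.

Since $\e(\infty,v;v_0)=1$ and $\e(0,v;v_0)=\sigma$, the residues of
$\e(\lambda,v;v_0)/(2\lambda)$ at its nonzero poles add up to $(1-\sigma)/2$. So adding an
imaginary constant $i\theta$ to $\log$ adds $i\theta(1-\sigma)/2$ to $L(v)$. Both a change
of the admissible branch and a rotation of $\Lambda$ amount to adding such a constant.
Consequently, $G$ is well defined and invariant under rotations. Moreover,
\begin{equation}\label{eq:branch}
L(v)\ \text{ (if $\sigma=1$)}\qquad\text{and}\qquad
L(v)-\log(v-v_0)\ \text{ (if $\sigma=-1$)}
\end{equation}
do not depend on the admissible branch.

\begin{proposition}\label{prop:green}
$G(\cdot;v_0)$ is a discrete Green's function for $v_0$.
\end{proposition}
\begin{proof}
Let $Q$ be a face, let $u$ be the vertex of $Q$ that is separated from $v_0$ by neither
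strip through $Q$, and let $d_1,d_2$ be the sides of $Q$ starting in $u$. The list of the
opposite vertex $u+d_1+d_2$ contains the lists of the other three vertices. So one branch
is admissible for all four. Both diagonal difference quotients of $\e(\lambda,\cdot;v_0)$
on $Q$ are equal to
\begin{equation}\label{eq:de}
\frac{2\lambda\,\e(\lambda,u;v_0)}{(\lambda-d_1)(\lambda-d_2)}.
\end{equation}
With this branch, $L$ is therefore discrete holomorphic at $Q$, and
$4\pi\partial_\Lambda G=\partial_\Lambda(L+\bar L)=\partial_\Lambda L$ at $Q$.

Now let $v'_1,\ldots,v'_n=v'_0$ be the neighbors of a vertex $v$ in counterclockwise order.
Write $L_s$ for the function just obtained on the face containing $v,v'_{s-1},v'_s$. By
\eqref{eq:dbar_diamond},
\[
4\pi i\ar(v)\,\triangle G(v;v_0)=\sum_{s=1}^n\left(L_s(v'_s)-L_s(v'_{s-1})\right).
\]
We apply \eqref{eq:branch}. If the $v'_s$ have the color of $v_0$, then $v\neq v_0$ and the
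sum telescopes to zero. Otherwise, the sum is the increment of $\log(z-v_0)$ along the
closed polygon $v'_0v'_1\ldots v'_n$. This polygon winds once around $v$ and around no other
vertex, so the increment is $2\pi i\,\delta_{vv_0}$.
\end{proof}

\subsection{Asymptotics of the discrete Green's function}\label{sec:asymptotics}

For a list $a=(a_1,\ldots,a_k)$ in $D$, let $a^{-1}$ be the list of reciprocals, and put
\[
P_a(t):=\prod_{j=1}^k\frac{1-ta_j}{1+ta_j},\qquad
F(a):=\int_0^1\frac{1-P_a(t)}{t}\,dt.
\]
In this section, $\log$ is the principal branch. We need two classical formulae. If $g$ is
a rational function without poles on $(-\infty,0]$ and $g(\lambda)=O(\lambda^{-2})$ at
infinity, the residue theorem for the slit plane states that
\begin{equation}\label{eq:keyhole}
\sum\res\, g(\lambda)\log\lambda=\int_0^\infty g(-t)\,dt.
\end{equation}
If $\re w>0$ and $\gE$ is Euler's constant, then \cite[Section~6.2(i)]{NIST}
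\begin{equation}\label{eq:euler}
\int_0^1\frac{1-\exp(-wt)}{t}\,dt=\gE+\log w+\int_1^\infty\frac{\exp(-wt)}{t}\,dt.
\end{equation}

\begin{lemma}\label{lem:exact}
If the list $E=E(v,v_0)$ lies in $D$, then $2L(v)=F(E)+\sigma F(E^{-1})$.
\end{lemma}
\begin{proof}
Write $\e(\lambda)=\e(\lambda,v;v_0)$. The function
$r(\lambda):=(\lambda-\sigma)/(\lambda-1)$ agrees with $\e$ at $0$ and at $\infty$, and
$r(\lambda)\log\lambda$ is regular at $1$. So \eqref{eq:keyhole} with $g=(\e-r)/\lambda$
gives
\[
2L(v)=\int_0^\infty\frac{r(-t)-\e(-t)}{t}\,dt.
\]
Map $[1,\infty)$ to $(0,1]$ by $t\mapsto1/t$. The claim follows from
\[
r(-t)+r(-1/t)=1+\sigma,\qquad \e(-1/t)=P_E(t),\qquad \e(-t)=\sigma P_{E^{-1}}(t).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:product}
Let $k\geq1$, $a_1,\ldots,a_k\in D$, and $A:=\sum a_j$. Then
\begin{equation}\label{eq:product}
|P_a(t)-\exp(-2At)|\leq Ckt^3\exp(-ckt)\quad\text{for }0\leq t\leq1,
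\end{equation}
and $F(a)=\gE+\log(2A)+O(k^{-2})$.
\end{lemma}
\begin{proof}
Let $x_j:=(1-ta_j)/(1+ta_j)$ and $y_j:=\exp(-2ta_j)$. We have
$|x_j|^2=1-4t\re(a_j)/|1+ta_j|^2$, and $\re(a_j)$ is bounded away from zero on $D$. Hence
$|x_j|,|y_j|\leq\exp(-ct)$. The Taylor series of $x_j$ and $y_j$ both begin with
$1-2ta_j+2t^2a_j^2$, so $x_j-y_j=O(t^3)$. Replacing the factors $x_j$ by $y_j$ one at a
time changes the product $k$ times, each time by $O(t^3\exp(-c(k-1)t))$. This proves
\eqref{eq:product}.

It follows that $F(a)$ differs from the left hand side of \eqref{eq:euler} for $w=2A$ by at
most
\[
Ck\int_0^\infty t^2\exp(-ckt)\,dt=\frac{2C}{c^3k^2}.
\]
The last integral in \eqref{eq:euler} is exponentially small in $k$, because
$\re(2A)\geq ck$.
\end{proof}

\begin{theorem}[Bobenko and G\"unther]\label{th:main}
Let $\Lambda$ be a parallelogram-graph in whose faces all angles are at least $\alpha_0>0$
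and all ratios of side lengths are at least $q_0>0$. For vertices $v\neq v_0$, the discrete
Green's function of Proposition~\ref{prop:green} satisfies
\[
G(v;v_0)=\frac{\gE+\log2}{2\pi}+\frac{1}{4\pi}\log\left|(v-v_0)J(v,v_0)\right|
+O\left(|v-v_0|^{-2}\right)
\]
if $v$ and $v_0$ have the same color, and
\[
G(v;v_0)=\frac{1}{4\pi}\log\left|\frac{v-v_0}{J(v,v_0)}\right|+O\left(|v-v_0|^{-2}\right)
\]
if their colors differ.
\end{theorem}
\begin{proof}
Rotations change none of $G$, $|v-v_0|$, and $|J|$. So we may assume that $E=E(v,v_0)$, and
with it $E^{-1}$, lies in $D$. The sums of these two lists are $v-v_0$ and $J(v,v_0)$. By
Lemmas~\ref{lem:exact} and~\ref{lem:product},
\[
4\pi G(v;v_0)=(1+\sigma)(\gE+\log2)+\log|v-v_0|+\sigma\log|J(v,v_0)|+O(k^{-2}).
\]
Finally, $k\geq|v-v_0|/M$.
\end{proof}

\begin{remark}
The error term is uniform in $v_0$. By Proposition~\ref{prop:length}, it depends on
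$\Lambda$ only through $\alpha_0$, $q_0$, and the length of one edge. For rhombi with unit
sides, $F(E^{-1})=\overline{F(E)}$. Then $G$ vanishes on the color opposite to that of
$v_0$, and on the other color we recover the formula of Kenyon and B\"ucking \cite{Ke,Bu}.
\end{remark}

\section{Discrete Cauchy's kernels on planar parallelogram-graphs}\label{sec:cauchy}

Both kinds of discrete Cauchy's kernels come from the derivative of $G$. We show this in
Section~\ref{sec:cauchy_construction} and apply inequality \eqref{eq:product} to them in
Section~\ref{sec:cauchy_asymptotics}.

\subsection{Construction of discrete Cauchy's kernels}\label{sec:cauchy_construction}

\begin{definition}
A \textit{discrete Cauchy's kernel} for a vertex $v_0$ is a function $h$ on $V(\Diamond)$
with $\ar(v)\bar\partial_\Diamond h(v)=\pi\delta_{vv_0}$. One for a face $Q_0$ is a function
$f$ on $V(\Lambda)$ with $\ar(Q)\bar\partial_\Lambda f(Q)=\pi\delta_{QQ_0}$. We put
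\[
K_v(Q):=8\pi\,\partial_\Lambda G(\cdot;v)(Q)\qquad\text{and}\qquad K_Q(v):=-K_v(Q).
\]
\end{definition}

Choose $u,d_1,d_2$ as in the proof of Proposition~\ref{prop:green}, with $v$ in place of
$v_0$. Since $K_v=2\partial_\Lambda L$, formulae \eqref{eq:de} and \eqref{eq:keyhole} give
\begin{equation}\label{eq:K}
K_v(Q)=\int_\infty^0\partial_\Lambda\e(\lambda,\cdot;v)(Q)\,\frac{d\lambda}{\lambda}
=2\int_\infty^0\frac{\e(\lambda,u;v)}{(\lambda-d_1)(\lambda-d_2)}\,d\lambda.
\end{equation}
By Cauchy's theorem, we may integrate along any ray outside the convex cone spanned by the
list $E(u+d_1+d_2,v)$ of poles, for example along the ray opposite to $Q-v$. As
$\e(-\lambda,u;v)=\e(\lambda,v;u)$, the substitution $\lambda\mapsto-\lambda$ shows that
$K_Q$ is the function defined in \cite[Proposition~3.3.2]{BG}. We also note that solving the
two equations that define $\bar\partial_\Lambda f(Q)$ gives
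\begin{equation}\label{eq:dbar_lambda}
4i\ar(Q)\,\bar\partial_\Lambda f(Q)=-\sum_{v\sim Q}\kappa(v,Q)f(v).
\end{equation}

\begin{proposition}\label{prop:cauchy}
$K_{v_0}$ and $K_{Q_0}$ are discrete Cauchy's kernels for $v_0$ and $Q_0$.
\end{proposition}
\begin{proof}
For $K_{v_0}$, this is Proposition~\ref{prop:green}.

Let $Q\neq Q_0$. We claim that all lists $E(w,v)$ with $v\sim Q$ and $w\sim Q_0$ lie in one
closed half-plane. Suppose that a strip $S$ passes through both faces, and orient it from
$Q$ to $Q_0$. Then $v$ is joined to $w$ by edges that equal $\pm a_S$ or segments of $S$,
and \eqref{eq:segment} applies. If there is no such strip, let $v^*\sim Q$ and
$w^*\sim Q_0$ be the vertices that are separated from the other face by both strips of
their own face. Then $E(w^*,v^*)$ contains all the lists, and Lemma~\ref{lem:sector}
applies. So one ray in \eqref{eq:K} serves for $K_v(Q_0)$ at all four $v\sim Q$. Since
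$\e(\lambda,w;v)=\e(-\lambda,v;w)$ is discrete holomorphic in $v$, we get
$\bar\partial_\Lambda K_{Q_0}(Q)=0$.

If $v\sim Q_0$ and $d_1,d_2$ are the sides of $Q_0$ starting in $v$ in counterclockwise
order, then \eqref{eq:K} reads $\kappa(v,Q_0)K_v(Q_0)=2\log(d_2/d_1)$ with the principal
branch. In the sum over the four vertices, the real parts cancel and the angles add up to
$2\pi$. By \eqref{eq:dbar_lambda}, $\ar(Q_0)\bar\partial_\Lambda K_{Q_0}(Q_0)=\pi$.
\end{proof}

\subsection{Asymptotics of discrete Cauchy's kernels}\label{sec:cauchy_asymptotics}

Let $u$ be any vertex of $Q$, and let $d_1,d_2$ be the sides of $Q$ starting in $u$.
Following \cite{BG}, we put
\begin{align*}
J(Q,v)=-J(v,Q)&:=J(u,v)+\tfrac12\left(d_1^{-1}+d_2^{-1}\right),&
\tau(Q,v)=\tau(v,Q)&:=\pm1/(d_1d_2),\\
J(Q,Q_0)&:=J(u,Q_0)+\tfrac12\left(d_1^{-1}+d_2^{-1}\right),&
\tau(Q,Q_0)&:=\tau(u,Q_0)/(d_1d_2),
\end{align*}
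with the plus sign if and only if $u$ and $v$ have the same color. These numbers do not
depend on $u$.

\begin{theorem}\label{th:cauchy}
The following holds under the hypotheses of Theorem~\ref{th:main}, the expansions being
understood for large distances.
\begin{enumerate}
\item[(i)] $\displaystyle K_v(Q)=-K_Q(v)=\frac{1}{Q-v}+\frac{\tau(Q,v)}{J(Q,v)}
+O\left(|Q-v|^{-3}\right)$.
\item[(ii)] $\displaystyle\partial_\Lambda K_{Q_0}(Q)=-\frac{1}{(Q-Q_0)^2}
-\frac{\tau(Q,Q_0)}{J(Q,Q_0)^2}+O\left(|Q-Q_0|^{-3}\right)$.
\item[(iii)] $K_{v_0}$ and $K_{Q_0}$ are the only discrete Cauchy's kernels for $v_0$ and
$Q_0$ that tend to zero at infinity. A kernel for $Q_0$ whose
$\partial_\Lambda$-derivative tends to zero differs from $K_{Q_0}$ by a constant on each
color.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Rotating $\Lambda$ by a unit complex number $\omega$ divides $K_v(Q)$ and both main
terms by $\omega$. So we may assume that $d_1$, $d_2$, and $E=E(u,v)$ in \eqref{eq:K} lie
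in $D$. Integrate along the negative axis and substitute as in Lemma~\ref{lem:exact}:
\[
K_v(Q)=H(E,d)+\tau(Q,v)H(E^{-1},d^{-1}),\qquad
H(a,b):=2\int_0^1\frac{P_a(t)\,dt}{(1+tb_1)(1+tb_2)}.
\]
Let $B:=\sum a_j+(b_1+b_2)/2$, which is $Q-v$ in the first term and $J(Q,v)$ in the second.
By \eqref{eq:product} and $(1+tb_j)^{-1}=\exp(-tb_j)(1+O(t^2))$, the integrand equals
$\exp(-2Bt)+O((kt^3+t^2)\exp(-ckt))$. Hence $H(a,b)=1/B+O(k^{-3})$. Both values of $|B|$
are comparable to $k$, and (i) follows.

(ii) Let $z:=Q-Q_0$ and $J:=J(Q,Q_0)$. For $v\sim Q$, part (i) gives
\[
K_{Q_0}(v)=\frac1z-\frac{v-Q}{z^2}
+\tau(v,Q_0)\left(\frac2J-\frac{J(v,Q_0)}{J^2}\right)+O(|z|^{-3}).
\]
Apply $\partial_\Lambda$, whose coefficients are bounded. It annihilates $\tau(\cdot,Q_0)$,
which is constant on each color, and both diagonal difference quotients of
$\tau(\cdot,Q_0)J(\cdot,Q_0)$ equal $\tau(Q,Q_0)$.

(iii) For functions $f$ on $V(\Lambda)$ and $h$ on $V(\Diamond)$, consider
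\[
\sum_{|v|<R}\ar(v)f(v)\,\bar\partial_\Diamond h(v)
+\sum_{|Q|<R}\ar(Q)h(Q)\,\bar\partial_\Lambda f(Q).
\]
By \eqref{eq:dbar_diamond} and \eqref{eq:dbar_lambda}, everything cancels except for $O(R)$
terms $\pm\kappa(v,Q)f(v)h(Q)/(4i)$ at bounded distance from the circle of radius $R$. Let
one of $f,h$ be one of our kernels, which is $O(1/R)$ there. Let the other be discrete
holomorphic and tend to zero. For large $R$, the expression is $\pi$ times the value of the
latter function at the pole of the kernel, and it tends to zero as $R\to\infty$. So a
discrete holomorphic function that tends to zero vanishes identically. Apply this to the
difference of two kernels. For the last claim, apply it to the
$\partial_\Lambda$-derivative of the difference, which is discrete holomorphic because the
sum in \eqref{eq:dbar_diamond} telescopes.
\end{proof}

\begin{remark}
In \cite[Theorems~3.3.1 and~3.3.3]{BG}, the error term for $K_{v_0}$ is
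$O(|Q-v_0|^{-2})$, and uniqueness is stated for decay faster than the inverse square root
of the distance. For rhombi, uniqueness among kernels that tend to zero is found in
\cite{Ke,CS}.
\end{remark}

\appendix
\section{Appendix: Strips of planar parallelogram-graphs}\label{sec:appendix}

It remains to prove the two geometric facts announced in Section~\ref{sec:basic}. They rest
only on the elementary properties of strips noted there.

\begin{alemma}\label{lem:sector}
For any vertices $v\neq v_0$, the list $E(v,v_0)=(e_1,\ldots,e_k)$ lies in a closed sector
of opening $\pi-\alpha_0$.
\end{alemma}
\begin{proof}
An oriented strip $S$ can be stretched by any factor $t\geq1$: cut the plane along $S$ and
translate the front part by $(t-1)a_S$. Since $S$ meets each line parallel to $a_S$ exactly
once, the gap is tiled by the parallelograms that the segments of $S$ sweep out. Merge each
of them with the two adjacent half faces. We obtain a parallelogram-graph with the same
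combinatorics and the same edge directions, in which $a_S$ has become $ta_S$ and the vectors
of all other strips are unchanged.

Stretch the $k$ strips that separate $v_0$ from $v$, one after another, by factors
$t_1,\ldots,t_k\geq1$. Each of them still has $v_0$ behind it and $v$ in front of it, while
$v-v_0$ has become $\sum t_je_j$. Inequality \eqref{eq:lipschitz} used only the bound on
the angles, so it holds in the new graph. Thus $\sum t_je_j$ makes an angle of at most
$\pi-\alpha_0$ with every $e_l$. By homogeneity and continuity, so does every nonzero vector
of the convex cone spanned by $e_1,\ldots,e_k$.

In particular, this cone contains no $-e_l$ and hence no line. So it is a ray or a sector
of opening less than $\pi$. Its boundary rays are spanned by two of the $e_j$, and we have
just seen that their angle is at most $\pi-\alpha_0$.
\end{proof}

\begin{aproposition}\label{prop:length}
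The ratio of any two edge lengths of $\Lambda$ is at least $q_0^{\pi/\alpha_0}$.
\end{aproposition}
\begin{proof}
The vectors of two crossing strips are the sides of a face. So it suffices to get from any
strip $S_0$ to any other strip $R$ by at most $\pi/\alpha_0$ crossings. We may assume that
$S_0$ does not cross $R$. Choose a vertex $v_0$ on the other side of $R$ than $S_0$, and
orient all strips so that $v_0$ is behind them. Then $S_0$ lies in front of $R$. Let
$\theta(S):=\arg(a_S/a_R)\in(-\pi,\pi]$. After reflecting $\Lambda$ if necessary,
$\theta(S_0)\geq0$.

We claim that every strip $S$ lying in front of $R$ is crossed by a strip $T$ with
\[
\theta(S)+\alpha_0\leq\theta(T)\leq\pi-\alpha_0.
\]
Walk along $S$, starting in the midpoint of an edge. Only finitely many strips have the
starting point in front of them, since they separate it from $v_0$. At each crossing, the
number of strips that have us in front of them changes by one, and it cannot decrease
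forever. So in some face we pass from behind a strip $T$ to its front. The segment of $S$ in
this face is $a_T$, and $\arg(a_T/a_S)\geq\alpha_0$ by \eqref{eq:segment}. As $R$ does not
cross $S$, the face lies in front of $R$. One of its vertices $v$ is therefore in front of
$R$, $S$, and $T$. By Lemma~\ref{lem:sector} for $E(v,v_0)$, the vectors $a_R,a_S,a_T$ lie
in a sector of opening $\pi-\alpha_0$. Hence $\theta(T)\leq\pi-\alpha_0$ and
$\theta(T)-\theta(S)=\arg(a_T/a_S)$, which proves the claim.

The strip $T$ either crosses $R$ or again lies in front of $R$. Iterating, we obtain strips
$S_1,S_2,\ldots$, each crossing its predecessor, with
$n\alpha_0\leq\theta(S_n)\leq\pi-\alpha_0$. So the iteration ends with a strip $S_n$ that
crosses $R$, and $n+1\leq\pi/\alpha_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG}
A.~I. Bobenko and F.~G\"unther.
Discrete complex analysis on planar quad-graphs.
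In \textit{Advances in Discrete Differential Geometry}, pages 57--132. Springer, 2016.
Statements are numbered as in the preprint of May 2015, arXiv:1505.05673.

\bibitem{BMS}
A.~I. Bobenko, C.~Mercat, and Yu.~B. Suris.
Linear and nonlinear theories of discrete analytic functions. Integrable structure and
isomonodromic Green's function.
\textit{J. Reine Angew. Math.}, 583:117--161, 2005.

\bibitem{Bu}
U.~B\"ucking.
Approximation of conformal mappings by circle patterns.
\textit{Geom. Dedicata}, 137:163--197, 2008.

\bibitem{CS}
D.~Chelkak and S.~Smirnov.
Discrete complex analysis on isoradial graphs.
\textit{Adv. Math.}, 228:1590--1630, 2011.

\bibitem{DS}
F.~David and J.~Scott.
Perturbing isoradial triangulations.
arXiv:2111.13560.

\bibitem{DFG}
H.~R. Dehkordi, F.~Frati, and J.~Gudmundsson.
Increasing-chord graphs on point sets.
\textit{J. Graph Algorithms Appl.}, 19:761--778, 2015.

\bibitem{Du}
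R.~J. Duffin.
Potential theory on a rhombic lattice.
\textit{J. Combin. Theory}, 5:258--272, 1968.

\bibitem{FH}
D.~Frettl\"oh and E.~Harriss.
Parallelogram tilings, worms and finite orientations.
arXiv:1202.4686.

\bibitem{Gu}
F.~G\"unther.
\textit{Discrete Riemann surfaces and integrable systems}.
PhD thesis, Technische Universit\"at Berlin, 2014.

\bibitem{Ke}
R.~Kenyon.
The Laplacian and Dirac operators on critical planar graphs.
\textit{Invent. Math.}, 150:409--439, 2002.

\bibitem{KS}
R.~Kenyon and J.-M. Schlenker.
Rhombic embeddings of planar quad-graphs.
\textit{Trans. Amer. Math. Soc.}, 357:3443--3458, 2005. arXiv:math-ph/0305057.

\bibitem{LO}
A.~Lubiw and J.~O'Rourke.
Angle-monotone paths in non-obtuse triangulations.
arXiv:1707.00219.

\bibitem{Me}
C.~Mercat.
Discrete Riemann surfaces and the Ising model.
\textit{Comm. Math. Phys.}, 218:177--216, 2001.

\bibitem{NIST}
F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark, editors.
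\textit{NIST Handbook of Mathematical Functions}.
Cambridge University Press, 2010.

\end{thebibliography}

\end{document}
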